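\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\DeclareMathOperator{\mad}{mad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\def\epsilon{\varepsilon}
\def\phi{\varphi}

\title{Flexible DP $k$-coloring beyond average degree $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multigraph is \emph{$\epsilon$-flexibly DP $k$-colorable} if, for every $k$-cover and every choice of preferred colors at some of its vertices, some coloring grants an $\epsilon$-fraction of the preferences. Bradshaw, Choi, and Kostochka determined the flexibly DP $3$-colorable multigraphs of maximum average degree less than $3$.

We treat every $k\ge3$, and we pass the threshold $k$. We prove that every graph of maximum average degree at most $k+\frac1{100k^3}$ is weighted $\epsilon_k$-flexibly DP $k$-colorable, unless it contains $K_{k+1}$ or, when $k=3$, one particular graph on six vertices. Here $\epsilon_k>0$ depends only on $k$. This answers a question of Bi and Bradshaw on list coloring. For multigraphs and $k=3$, we extend the range of the theorem of Bradshaw, Choi, and Kostochka to maximum average degree at most $3$, with a smaller constant, and we show that this range cannot be extended further.
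\end{abstract}

\section{Introduction}
\subsection{Background}

In this paper \emph{graphs} are simple, while \emph{multigraphs} are loopless and may have parallel edges. The \emph{maximum average degree} $\mad(G)$ is the largest average degree of a nonempty subgraph of $G$.

Flexible coloring was introduced by Dvo\v r\'ak, Norin, and Postle~\cite{DNP}. Each vertex has a list of $k$ colors, and some vertices \emph{request} a color from their lists. A graph is \emph{$\epsilon$-flexibly $k$-choosable} if there is always a proper coloring from the lists that grants an $\epsilon$-fraction of the requests.

A graph $G$ with $\mad(G)<k$ can be colored greedily from lists of size $k$, but flexibility has required stronger assumptions. It was proved in~\cite{DNP} when $\mad(G)<k-1+\frac2{k+2}$, and also when $\mad(G)\le k$ and $G$ is $(k-1)$-choosable. Bi and Bradshaw proved it when $k=3$ and $\mad(G)<3$~\cite{BB3}, and when $k=4$ and $\mad(G)<\frac{11}3$~\cite{BB4}. In the latter paper they asked for the largest $c\in(0,1]$ such that $\mad(G)<k-1+c$ suffices. Bradshaw, Masa\v r\'ik, and Stacho~\cite{BMS} settled the case of $K_{k+1}$-free graphs of maximum degree $k\ge3$. The known results for general degenerate graphs, including the recent ones of Adak et al.~\cite{Adak}, give a positive constant only for degeneracy at most $k-2$.

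We work with DP-coloring, which is due to Dvo\v r\'ak and Postle~\cite{DP}. A \emph{cover} $(H,L)$ of a multigraph $G$ consists of disjoint lists $L(v)$ of \emph{colors} and a graph $H$ on the colors. The edge set of $H$ is the union, over all edges $uv$ of $G$, of a matching between $L(u)$ and $L(v)$. Parallel edges have separate matchings. Colors adjacent in $H$ \emph{conflict}, and a \emph{coloring} selects one color from each list with no conflict. In a \emph{$k$-cover} every list has size $k$. Replacing list assignments by $k$-covers in the definition above gives the notion of an \emph{$\epsilon$-flexibly DP $k$-colorable} multigraph. List coloring is the case in which the matchings join equal colors.

Let $\mathcal I$ be the family of multigraphs obtained from an odd cycle by doubling the edges of a maximum matching. Our starting point is the following theorem.

\begin{theorem}[Bradshaw, Choi, Kostochka~\cite{BCK}]\label{thm:BCK}
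A multigraph $G$ with $\mad(G)<3$ is $\frac15$-flexibly DP $3$-colorable unless it contains a member of $\mathcal I$.
\end{theorem}

\subsection{Weighted flexibility and single requests}

An \emph{$\epsilon$-distribution} for a cover is a random coloring that uses each color with probability at least $\epsilon$. A multigraph is \emph{weighted $\epsilon$-flexibly DP $k$-colorable} if, for every $k$-cover and all nonnegative weights on the colors, some coloring collects an $\epsilon$-fraction of the total weight. Weighted flexible choosability is defined in the same way. By linearity of expectation, it suffices to find an $\epsilon$-distribution for every cover under consideration~\cite{DNP}.

Call a color \emph{usable} if some coloring uses it. Call $G$ \emph{$k$-extendable} if every color of every $k$-cover of $G$ is usable. This property passes to subgraphs, and it is necessary for $\epsilon$-flexibility with any $\epsilon>0$. The members of $\mathcal I$ are not $3$-extendable~\cite{BCK}. So Theorem~\ref{thm:BCK} says that, when $\mad(G)<3$, the only obstacle to flexibility is a single request that cannot be granted.

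\subsection{Our results}

Let $S_1$ be the graph with vertices $r,y,z,a,b,y'$ and edges
\[ry,\ rz,\ yz,\ ya,\ yb,\ ab,\ ay',\ by',\ y'z.\]
It is the smallest graph in the family $\mathcal S$ of~\cite{BCK}. Throughout, $\delta_k=\frac1{100k^3}$.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there is $\epsilon_k>0$ such that the following holds. Let $G$ be a $K_{k+1}$-free graph with $\mad(G)\le k+\delta_k$. Then $G$ is weighted $\epsilon_k$-flexibly DP $k$-colorable, unless $k=3$ and $G$ contains $S_1$. In all cases, $G$ is weighted $\epsilon_k$-flexibly $k$-choosable.
\end{theorem}

Both excluded graphs are true exceptions, and both have average degree exactly $k$. Thus the answer to the question of Bi and Bradshaw is $c=1$ for every $k\ge 3$, even for DP-coloring.

\begin{corollary}
For $k\ge3$, every graph with maximum average degree less than $k$ is weighted $\epsilon_k$-flexibly DP $k$-colorable.
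\end{corollary}

For multigraphs we prove the following. Here $\mu(G)$ is the largest edge multiplicity.

\begin{theorem}\label{thm:multi}
Let $k\ge3$, and let $G$ be a multigraph such that
\begin{enumerate}[\rm(A)]
\item $\mu(G)<k/2$ and $\mad(G)\le k+\delta_k$, or
\item $k=3$ and $\mad(G)\le3$.
\end{enumerate}
Then $G$ is weighted $\epsilon_k$-flexibly DP $k$-colorable if and only if it is $k$-extendable.
\end{theorem}

In Section~\ref{sec:tight} we show that the bound $3$ in (B) cannot be increased, and that the multiplicity bound in (A) is sharp for every odd $k$. For $k\ge4$, some bound on the multiplicity is needed even when $\mad(G)<k$.

The gain over Theorem~\ref{thm:BCK} is in the number of colors and in the density. Our constants $\epsilon_k$ are very small, so in its own range Theorem~\ref{thm:BCK} gives the better constant. We do not claim that $\delta_k$ is optimal.

The proof colors $G$ in layers of bounded degree. As in the frameworks of Dvo\v r\'ak, Masa\v r\'ik, Mus\'ilek, and Pangr\'ac~\cite{DMMP} and of Bi and Bradshaw~\cite{BB3,BB4}, we track both the probability of using a color and the probability of avoiding a small set of colors. Those frameworks require each piece to avoid such a set however the rest of the graph is colored, and our layers need not have this property. Instead, we show that a layer can pass the task to earlier layers as a \emph{smaller} set of colors to be avoided. A request therefore loses a constant factor in boundedly many layers, however many layers there are.

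\subsection{Preliminaries}

We write $\mu(u,v)$ for the number of edges joining $u$ and $v$, and $d_U(v)$ for the number of edges from $v$ to $U$. We write $e(U)$ and $e(U,W)$ for the numbers of edges inside $U$ and between disjoint sets $U,W$. Functions on vertices are extended to sets by summation.

A \emph{GDP-tree} is a connected multigraph in which each block is obtained from a complete graph or a cycle by giving all its edges the same multiplicity. In particular, each block is regular. An \emph{end block} is a block with at most one cut vertex. The \emph{incidence tree} of a connected multigraph with at least two vertices joins each vertex to the blocks containing it. Its leaves are the non-cut vertices.

\begin{lemma}\label{lem:degree}
Let $T$ be a connected multigraph with a cover that has no coloring and satisfies $|L(v)|\ge d(v)$ for all $v$. Then the following hold.
\begin{enumerate}[\rm(a)]
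\item $T$ is a GDP-tree, and $|L(v)|=d(v)$ for all $v$.
\item If $u$ is not a cut vertex and $v\ne u$, then each color of $L(u)$ conflicts with exactly $\mu(u,v)$ colors of $L(v)$.
\item For the blocks $\{u,v\}$ with two vertices, there are sets $A_{uv}\subseteq L(u)$ and $A_{vu}\subseteq L(v)$ of size $\mu(u,v)$ that are completely joined in $H$, such that $A_{uv}\cap A_{uw}=\emptyset$ for distinct blocks $\{u,v\}$ and $\{u,w\}$.
\end{enumerate}
\end{lemma}

Part (a) is the theorem of Bernshteyn, Kostochka, and Pron~\cite{BKP}. The other parts are contained in the description of such covers by Kim and Ozeki~\cite{KO}; we derive them from (a).

\begin{proof}
For (b), give $u$ the color in question and apply (a) to $T-u$.

For (c), delete the edges between $u$ and $v$, and let $A_{uv}$ consist of the colors of $u$ that extend to the component of $u$. This component is not colorable after $A_{uv}$ is removed from $L(u)$, so $|A_{uv}|\ge\mu(u,v)$ by (a). Since $T$ has no coloring, $A_{uv}$ and $A_{vu}$ are completely joined, and so both have size $\mu(u,v)$. A color of $A_{uv}$ extends to a partial coloring that gives $w$ a color of $A_{wu}$, so it is not in $A_{uw}$.
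\end{proof}

\section{The Setup}
\subsection{Our framework}

Let $G$ be a multigraph with a $k$-cover. In \emph{case (A)} we assume condition (A) of Theorem~\ref{thm:multi}. In \emph{case (B)} we assume condition (B) and $\mu(G)\le2$. The \emph{potential} of $U\subseteq V(G)$ is $\rho(U)=k|U|-2e(U)$.

\paragraph{Obstructions.} Fix $Q\subseteq V(G)$ and a set $F$ of colors at vertices of $Q$. For $v\in Q$, let $f(v)=|F\cap L(v)|$, and let $o(v)$ be the number of edges from $v$ to $G-Q$. Given a coloring $\beta$ of $G-Q$, a color at a vertex of $Q$ is \emph{available} if it is not in $F$ and does not conflict with $\beta$. A set $U\subseteq Q$ is an \emph{$F$-obstruction under $\beta$} if it is minimal such that $G[U]$ has no coloring with available colors. It is an \emph{$F$-obstruction} if this holds for some $\beta$.

For $v\in W\subseteq Q$, put $x_W(v)=d_W(v)+o(v)+f(v)-k$, and define
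\[x(W)=\sum_{v\in W}x_W(v),\qquad \pi(W)=\rho(W)-2o(W),\qquad \sigma(W)=x(W)+o(W)+f(W).\]
Summing degrees gives
\begin{equation}\label{eq:id}
x(W)+o(W)+\pi(W)=f(W),\qquad\text{and hence}\qquad \sigma(W)=2f(W)-\pi(W).
\end{equation}
By minimality, an obstruction $U$ is connected, and each $v\in U$ has at most $d_U(v)$ available colors. Therefore
\begin{equation}\label{eq:x}
x_W(v)\ge0\quad\text{whenever $W$ is a union of $F$-obstructions and $v\in W$.}
\end{equation}

\paragraph{Arrows.} In case (B), a \emph{pair} is a set of two vertices joined by two edges. Let $vuy$ be a path in which $\{v,u\}$ is a pair, and let $a\in L(v)$ and $a'\in L(y)$. We write $a\to a'$ if some $b\in L(u)$ conflicts with $a'$ and is such that $L(v)-a$ and $L(u)-b$ are completely joined. We say that $\{v,u\}$ \emph{carries} this arrow. A coloring that avoids $a$ must then use $b$, and so it avoids $a'$. Note that $H$ has at most one $K_{2,2}$ between the lists of a pair, and this $K_{2,2}$ has no other conflicts between those lists.

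The \emph{height} $h(a)$ is the largest $j\le4$ for which there is a walk $a=a_0\to\dots\to a_j$. A pair is \emph{deep} if it carries an arrow $a\to a'$ with $h(a')\ge3$. A vertex is \emph{plain} if it lies in no deep pair. In case (A), every vertex is plain. Let $P$ be the set of plain vertices.

\paragraph{Layers.} Put $(C,\gamma)=(6k,1)$ in case (A) and $(C,\gamma)=(450,\frac1{300})$ in case (B). Let
\[\eta=\frac1{4Ck^2},\qquad M=\frac4{\gamma\eta},\qquad D=2(k+1)^2M.\]
In both cases $\mad(G)\le k+1/M$. A \emph{layer} is a nonempty set $Q$ of vertices of degree at most $D$ such that
\begin{equation}\label{eq:layer}
\pi(U)\ge\frac2M|U|-\eta|U\cap P|\qquad\text{for all }U\subseteq Q.
\end{equation}

\subsection{Our goal}

Let $p=p(k)\le3^{-150}$ be the constant of Lemma~\ref{lem:sample} below, chosen to serve both cases, and let $\epsilon_k=p^{k+3}$. A set $F$ of colors is \emph{concentrated} if it consists of exactly $k/2$ colors of one vertex. Let $\|F\|=|F|+1$ if $F$ is concentrated, and $\|F\|=|F|$ otherwise. An $\epsilon_k$-distribution is \emph{strong} if
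\begin{itemize}
\item in case (A), every set $F$ of at most $k/2$ colors that is avoided by some coloring is avoided with probability at least $p^{\|F\|}$;
\item in case (B), every color $a$ is avoided with probability at least $p^{1+h(a)}$.
\end{itemize}

\begin{theorem}\label{thm:strong}
In cases (A) and (B), every $k$-cover in which all colors are usable has a strong $\epsilon_k$-distribution.
\end{theorem}

A triple edge is not $3$-extendable, so Theorem~\ref{thm:strong} implies Theorem~\ref{thm:multi}. We prove Theorem~\ref{thm:strong} in Section~\ref{sec:counter} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:exc}.

\subsection{Tightness examples}\label{sec:tight}

\begin{observation}\label{obs:S}
The graph $S_1$ is not $3$-extendable. However, for every assignment of lists of size $3$, every color of $r$ is usable.
\end{observation}
\begin{proof}
The first statement is from~\cite{BCK}. Match equal colors along all edges, except that the matching of $y'z$ exchanges $1$ and $2$. Every coloring gives $y$ and $y'$ the same color. If $r$ has color $3$, then no color remains for $z$.

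Now take a list assignment and color $r$. There are at least two ways $\phi$ to color $y$ and $z$. Such a choice fails to extend only if $a,b,y'$ are left with the same two colors. In that event $L(a)\setminus L(y')=\{\phi(y)\}$ and $L(y')\setminus L(a)=\{\phi(z)\}$. So at most one choice fails.
\end{proof}

Let $1\le b<k/2$. Take a long path whose edges alternately have multiplicity $b$ (\emph{light}) and $k-b$ (\emph{heavy}). Choose $m$ light edges at pairwise distance at least $R\ge1$, numbered from left to right. Join a new vertex $z_i$ by $b$ edges to each end of the $i$th of them. Call the result $G_{b,m,R}$.

\begin{observation}
The multigraph $G_{b,m,R}$ is $k$-extendable, but it is not $\epsilon$-flexibly DP $k$-colorable for any $\epsilon>1/m$. Its maximum average degree is at most $k+k/R$, and is less than $k$ if $b=1$ and $k\ge4$.
\end{observation}
\begin{proof}
Every block has maximum degree less than $k$, so any one color extends greedily, block by block.

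Name the colors of each list $1,\dots,k$. Join the sets $\{1,\dots,b\}$ completely along light edges, and the sets $\{b+1,\dots,k\}$ along heavy edges. Let color $1$ of $z_i$ conflict with $1,\dots,b$ at both neighbors. If $z_i$ has color $1$, then its neighbors have colors greater than $b$. By induction along the path, the left end of every later light edge then has color at most $b$. So at most one $z_i$ has color $1$.

A subpath of the original path has potential at least $2b$. Adding a vertex $z_i$ changes the potential by $k-4b$ if both of its neighbors are present, and increases it otherwise. So if a connected set $U$ contains $j$ vertices $z_i$ with both their neighbors, then $\rho(U)\ge2b+j(k-4b)$. This is positive if $j\le1$, or if $b=1$ and $k\ge4$. For $j\ge2$ it is at least $-(j-1)k\ge-k|U|/R$.
\end{proof}

The choices $b=(k-1)/2$ and $b=1$ give the sharpness statements made after Theorem~\ref{thm:multi}.

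\subsection{Some lemmas}

The first lemma is a version of Gallai's count of the vertices of low degree in a critical graph~\cite{Gallai}.

\begin{lemma}\label{lem:gallai}
If $U$ is an $F$-obstruction with $\sigma(U)>0$, then $|U\cap P|\le C\sigma(U)$.
\end{lemma}
\begin{proof}
Let $Y=\{v\in U: x_U(v)=o(v)=f(v)=0\}$ and $X=U\setminus Y$. Then $1\le|X|\le\sigma(U)$ and $e(X,Y)\le k|X|+x(U)\le(k+1)\sigma(U)$.

Let $T$ be a component of $G[Y]$, and let $t=e(T,X)=\sum_{v\in T}(k-d_T(v))$. As $U$ is connected, $t\ge1$. Color $U\setminus T$ with available colors. Lemma~\ref{lem:degree} applies to the colors that remain on $T$, so $T$ is a GDP-tree. No block of $T$ is $k$-regular, since $t\ge1$. Hence each non-cut vertex $v$ has $d_T(v)<k$, and there are at most $t$ of them.

Call $v\in T$ a \emph{link} if $d_T(v)=k$ and $v$ lies in exactly two blocks, each with two vertices. A vertex with $d_T(v)=k$ that is not a link is, in the incidence tree, a node of degree at least $3$ or a neighbor of a block of degree at least $3$. In a tree with at most $t$ leaves, the degrees that are at least $3$ sum to at most $3t$. So at most $4t$ vertices of $T$ are not links. In total, at most $(4k+5)\sigma(U)\le6k\sigma(U)$ vertices of $U$ are not links. If $\mu(G)<k/2$, there are no links, and we are done.

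In case (B), each link lies in one double edge and one single edge. Suppose that all vertices within distance $8$ of $v_0$ in $T$ are links. Then there is a path of links $v_0u_0v_1u_1\dots u_3v_4$ in which $\{v_i,u_i\}$ is a pair for $i\le3$. By Lemma~\ref{lem:degree}(c), the list of each link splits into a set of size $2$ for its double edge and a single color for its single edge. Let $a_i$ be this single color at $v_i$. Then $a_0\to\dots\to a_4$, so $v_0$ is not plain. Each non-link of $T$ starts at most three paths of links. Hence $|U\cap P|\le(1+3\cdot8)\cdot18\sigma(U)=450\sigma(U)$.
\end{proof}

\begin{lemma}\label{lem:exists}
If $G$ has $n\ge1$ vertices and $|P|\ge\gamma n$, then $G$ has a layer.
\end{lemma}
\begin{proof}
Put $g(S)=\rho(S)+\eta|S\cap P|-\frac2M|S|$. Then
\[g(V(G))\ge-\frac nM+\frac{4n}M-\frac{2n}M=\frac nM.\]
The set $Z$ of vertices of degree greater than $D$ has size at most $(k+1)n/D$, so $g(Z)\le(k+1)|Z|<n/M$. Choose $S\supseteq Z$ with $g(S)$ minimum. Then $Q=V(G)\setminus S$ is nonempty. For $U\subseteq Q$, the inequality $g(S\cup U)\ge g(S)$ is exactly~\eqref{eq:layer}.
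\end{proof}

For the rest of this section, $G$ has a coloring and $Q$ is a layer.

\begin{lemma}\label{lem:small}
\begin{enumerate}[\rm(a)]
\item Every $F$-obstruction $U$ satisfies $|U|\le Mf(U)$. In particular, every coloring of $G-Q$ extends to $G$.
\item If $|F|\le k-1$ and $W$ is contained in a union of at most $k$ $F$-obstructions, then $\pi(W)\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $G$ has a coloring, $o(U)+f(U)>0$, so Lemma~\ref{lem:gallai} applies. With \eqref{eq:id} and \eqref{eq:layer}, it gives
\[\sigma(U)\le2f(U)+\eta|U\cap P|\le2f(U)+\tfrac12\sigma(U).\]
Thus $|U\cap P|\le4Cf(U)$. Also $\pi(U)\le f(U)$ by \eqref{eq:id} and \eqref{eq:x}. So \eqref{eq:layer} yields $\frac2M|U|\le f(U)+4C\eta f(U)\le2f(U)$, which proves (a). In (b), we have $\pi(W)\ge-4Ck(k-1)\eta>-1$, and $\pi(W)$ is an integer.
\end{proof}

A linear bound on obstructions implies that distant constraints do not interact. This principle is familiar from the work of Postle and Thomas~\cite{PT}, and it underlies the next lemma.

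\begin{lemma}\label{lem:sample}
There is $p>0$, depending only on $k$, such that every coloring $\beta$ of $G-Q$ has a random extension to $G$ with the following property. If $F$ is a set of at most $k-1$ colors on $Q$ and some extension of $\beta$ avoids $F$, then the random extension avoids $F$ with probability at least $p$.
\end{lemma}
\begin{proof}
The distance between two colors is the distance between their vertices in $G[Q]$. Let $R=2Mk$. A \emph{piece} is a nonempty set of at most $k-1$ colors on $Q$, pairwise at distance at most $kR$, that is avoided by some extension of $\beta$. Two distinct pieces \emph{clash} if they contain colors at distance at most $R$. Since $G[Q]$ has maximum degree at most $D$, each piece clashes with at most $\Delta$ others, where $\Delta$ depends only on $k$.

Activate the pieces independently with probability $\frac12$. Keep the active pieces that clash with no active piece, and let $F^*$ be their union. Suppose that $U$ is an $F^*$-obstruction under $\beta$, and that exactly $j$ kept pieces have a color on $U$. Since $\beta$ extends and each piece can be avoided, $j\ge2$. So the connected multigraph $G[U]$ has $j$ vertices at pairwise distance greater than $R$. The balls of radius $R/2$ around them in $G[U]$ are disjoint, and each has more than $R/2$ vertices. Hence $|U|>Mkj$. But fewer than $kj$ colors of $F^*$ lie on $U$, which contradicts Lemma~\ref{lem:small}(a). We may therefore choose an extension of $\beta$ that avoids $F^*$.

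Given $F$, join two of its colors when their distance is at most $R$. The components are at most $k-1$ pieces, no two of which clash. All of them are kept with probability at least $2^{-k(\Delta+1)}$.
\end{proof}

The last lemma of this section is the main step. Let $\psi$ be a coloring of $G$ that avoids a set $F$ of colors on $Q$. A set $F'$ of colors on $G-Q$ \emph{protects} $F$ if $\psi$ avoids $F'$, and every coloring of $G-Q$ that avoids $F'$ has an extension that avoids $F$.

\begin{lemma}\label{lem:pass}
Let $\psi$ be a coloring of $G$ that avoids a set $F$ of colors on $Q$.
\begin{enumerate}[\rm(a)]
\item If $F$ consists of $k-1$ colors of one vertex, then a set of at most $k/2$ colors protects $F$.
\item If $1\le|F|\le k/2$, then one of the following holds.
\begin{enumerate}[\rm(i)]
\item A set of fewer than $|F|$ colors protects $F$.
\item We are in case (A), $F$ is concentrated, and a set of at most $k/2$ colors that is not concentrated protects $F$.
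\item We are in case (B), $F=\{a\}$, and some set $\{a'\}$ protects $F$. Moreover, there is a walk $a\to\dots\to a'$ whose last arrow is carried by a pair in $Q$ with a neighbor in $G-Q$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be the union of all $F$-obstructions. For each edge $e=vy$ with $v\in W$ and $y\notin Q$, let $c_e$ be the color joined to $\psi(v)$ by the matching of $e$, if there is one. Let $F'$ be the set of these colors. Then $\psi$ avoids $F'$, and $|F'|\le o(W)$. If $\beta$ avoids $F'$, then the colors of $\psi$ on $W$ are available, so there is no $F$-obstruction under $\beta$. Thus $F'$ protects $F$.

For every integer $t\le o(W)$, some union $W'$ of at most $t$ obstructions has $o(W')\ge t$. So to prove an upper bound less than $k$ on $o(W)$, it suffices to prove it for every union $W'$ of at most $k$ obstructions.

\medskip
(a) Let $F\subseteq L(r)$, and let $W'$ be a nonempty such union. By Lemma~\ref{lem:small}(a), $r\in W'$. Put $d=d_{W'}(r)$. By \eqref{eq:x}, we have $x(W'-r)\ge-d$ and $x(W')\ge x_{W'}(r)=d+o(r)-1$. Now \eqref{eq:id} and Lemma~\ref{lem:small}(b), applied to $W'-r$ and to $W'$, give
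\[o(W')-o(r)\le d\qquad\text{and}\qquad d+o(r)+o(W')\le k.\]
Adding these, we get $o(W')\le k/2$. Hence $o(W)\le k/2$.

\medskip
(b) By \eqref{eq:id}, \eqref{eq:x}, and Lemma~\ref{lem:small}(b), each such union has $o(W')\le|F|$, and equality forces $x(W')=\pi(W')=0$ and $f(W')=|F|$. Hence $o(W)\le|F|$. Assume that (i) fails. Then $o(W)=|F|$, and the colors $c_e$ all exist and are distinct.

Take a union $W'$ of at most $|F|$ obstructions with $o(W')=|F|$. For any obstruction $U$, we have $x(W'\cup U)=0$. By \eqref{eq:x}, every obstruction contained in $W'\cup U$ is then a component of $G[W'\cup U]$. Also $U$ meets $W'$, because $f(U)\ge1$ and $f(W')=|F|$. So $U\subseteq W'$. It follows that $W=W'$, that the obstructions are the components of $G[W]$, and that each has $x=\pi=0$.

Fix an obstruction $U$, and put $s=o(U)=f(U)\ge1$. Then
\begin{equation}\label{eq:def}
k-d_U(v)=o(v)+f(v)\quad\text{for }v\in U,\qquad\text{and}\qquad\sum_{v\in U}(k-d_U(v))=2s\le k.
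\end{equation}

Let $v\in U$ have $o(v)>0$, and let $e$ be an edge from $v$ to $G-Q$. Since $F'-c_e$ does not protect $F$, there is an obstruction under some $\beta$ that avoids $F'-c_e$. The colors of $\psi$ on $W-v$ are available, so this obstruction is $U$. Let $L^v(w)$ be the set of colors available at $w\in U$ under this $\beta$. Then $|L^v(w)|=d_U(w)$, and $\psi(w)\in L^v(w)$ if and only if $w\ne v$. Lemma~\ref{lem:degree} applies to the lists $L^v$. In particular, $G[U]$ is a GDP-tree. As $s\ge1$, each of its non-cut vertices has degree less than $k$.

\begin{claim}
Every end block of $G[U]$ has at most two vertices.
\end{claim}
\begin{proof}
Suppose that an end block $B$ has $n\ge3$ vertices, multiplicity $m$, and degree $t$. Let $K$ be the set of non-cut vertices of $G[U]$ in $B$. Then $G[K]$ is connected and $|K|\ge n-1\ge2$. There are at least three non-cut vertices in $G[U]$, so \eqref{eq:def} gives $2(k-t)<2s\le k$. Thus
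\[0<k-t<s\le k/2<t.\]

Suppose that $o(K)=0$. Then $f(B)\ge2(k-t)$. All edges from $B$ to $U\setminus B$ or to $G-Q$ meet the cut vertex of $B$, so $o(B)+e(B,U\setminus B)\le k-t$. Since $x(U\setminus B)=-e(B,U\setminus B)$ and $o(U)=f(U)$, identity \eqref{eq:id} gives
\[\pi(U\setminus B)=o(B)-f(B)+e(B,U\setminus B)<0.\]
This contradicts Lemma~\ref{lem:small}(b). So some $u\in K$ has $o(u)>0$. As $o(u)\le k-t<s$, some other vertex $v\in U$ has $o(v)>0$.

Put $Z(w)=L^v(w)\setminus L^u(w)$, and note that $\psi(u)\in Z(u)$. Let $w,w'\in K$ be adjacent, and let $c\in Z(w)$. By Lemma~\ref{lem:degree}(b), $c$ conflicts with $m$ colors of $L^v(w')$. None of them lies in $L^u(w')$, since a color of $L^u(w')$ has all of its $m$ conflicts at $w$ inside $L^u(w)$. So $|Z(w')|\ge m$. As $G[K]$ is connected and has an edge, $|Z(w)|\ge m$ for all $w\in K$.

The set $Z(w)$ is disjoint from $F$ and from $L^u(w)$, so $|Z(w)|\le o(w)$ by \eqref{eq:def}. Therefore $s\ge(n-1)m\ge t$, a contradiction.
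\end{proof}

Suppose that $U$ is a single vertex. Then $s=k/2$ by \eqref{eq:def}. So $k$ is even, we are in case (A), $F$ is concentrated, and $W=U$. The set $F'$ has at most $\mu(G)<k/2$ colors at each vertex, and (ii) holds.

Otherwise $G[U]$ has two vertices with only one neighbor each, so $2(k-\mu(G))\le2s\le k$. Hence we are in case (B), and $s=|F|=1$. By \eqref{eq:def}, $G[U]$ has exactly two non-cut vertices, both of degree $2$, and its other vertices have degree $3$. So it is a path $v_0u_0\dots v_ju_j$ with multiplicities $2,1,2,\dots,1,2$. We may assume that $F=\{a\}\subseteq L(v_0)$ and that $u_j$ has a neighbor $y\notin Q$. Take $\beta$ under which $U$ is an obstruction, and put $a'=\beta(y)$. Lemma~\ref{lem:degree}(c) gives a walk $a\to\dots\to a'$ carried by the pairs $\{v_i,u_i\}$. Since $\psi$ avoids $a$, it gives $u_j$ the color that conflicts with $a'$. Thus $F'=\{a'\}$, and (iii) holds.
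\end{proof}

\section{Properties of a counterexample}\label{sec:counter}

Fix one of the two cases, and let $G$, with its cover, be a counterexample to Theorem~\ref{thm:strong} with the least number $n$ of vertices. Clearly $n\ge1$. Every proper induced subgraph of $G$ has a strong distribution. Heights do not increase when vertices are deleted, so in case (B) such a distribution also satisfies the required bounds with the heights of $G$.

\subsection{Layers of $G$}

\begin{lemma}\label{lem:nolayer}
$G$ has no layer.
\end{lemma}
\begin{proof}
Suppose that $Q$ is a layer. Sample a coloring of $G-Q$ from a strong distribution, and extend it by Lemma~\ref{lem:sample}. We show that the result is strong.

Let $c\in L(r)$ with $r\in Q$, and let $\psi$ use $c$. By Lemma~\ref{lem:pass}(a), a set of at most $k/2$ colors protects $L(r)-c$. In both cases this set is avoided with probability at least $p^{k+2}$. So $c$ is used with probability at least $p^{k+3}$.

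In case (A), let $\psi$ avoid a set $F$ with $|F|\le k/2$. Let $F_1$ be the part of $F$ on $Q$; we may assume that $F_1\neq\emptyset$. Let $F'$ protect $F_1$ as in Lemma~\ref{lem:pass}(b), and put $F''=(F\setminus F_1)\cup F'$. Then $\psi$ avoids $F''$, and $|F''|\le k/2$. Under outcome (i) we have $\|F''\|=|F''|<|F|$. Under outcome (ii) we have $F=F_1$ and $\|F''\|\le k/2<\|F\|$. So $F$ is avoided with probability at least $p\cdot p^{\|F''\|}\ge p^{\|F\|}$.

In case (B), let $a$ be a color on $Q$. Some coloring avoids $a$, since the other colors in its list are usable. Apply Lemma~\ref{lem:pass}(b) to $\{a\}$. Under outcome (i), $a$ is avoided with probability at least $p$. Under outcome (iii), the pair that carries the last arrow has $\pi\le6-4-2=0$. By \eqref{eq:layer} it contains a plain vertex, so it is not deep. Hence $h(a')\le2$ and $h(a)\ge h(a')+1$. So $a$ is avoided with probability at least $p\cdot p^{1+h(a')}\ge p^{1+h(a)}$.
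\end{proof}

By Lemmas~\ref{lem:exists} and~\ref{lem:nolayer}, $|P|<\gamma n$. This is impossible in case (A), so from now on we are in case (B). The multigraph $G$ is connected, since components can be colored independently. Also $n>150$, since otherwise a uniformly random coloring uses each color with probability at least $3^{-150}\ge p$, and is therefore strong.

\subsection{Parallel edges}

The next two reductions remove a pair without any loss in the probability bounds.

\begin{lemma}\label{lem:pendent}
No pair is joined to the rest of $G$ by exactly one edge.
\end{lemma}
\begin{proof}
Suppose that $uy$ is the only edge leaving the pair $\{u,v\}$. Sample a coloring of $G-u-v$ from a strong distribution. At least two colors remain at $u$, and each of them extends to $v$. Each fixed color of $u$ remains with probability at least $p^5$.

First consider a uniformly random extension. There are at most nine extensions, so each color of $u$ or $v$ is used with probability at least $p^5/9\ge p^6$. Each color of $u$ is avoided by some extension. The same is true for $a\in L(v)$, unless $y$ has a color $a'$ with $a\to a'$. There is at most one such arrow. If there is none, or if $a'$ is avoided with probability at least $\frac12$, then every color of $u$ or $v$ is avoided with probability at least $\frac1{18}$, and the distribution is strong.

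So let $a\to a'$, with $b\in L(u)$ as in the definition, and let $a'$ be avoided with probability $t$, where $p^{1+h(a')}\le t<\frac12$. We extend in a different way. If $y$ has color $a'$, give $v$ the color $a$, and give $u$ a uniformly random color of $L(u)-b$. Otherwise give $u$ the color $b$, and give $v$ a uniformly random color of $L(v)-a$. All six colors are used with probability at least $t/2\ge p^6$. The color $a$ is avoided with probability $t\ge p^{1+h(a)}$, and each of the others with probability at least $\frac12$. Again the distribution is strong, a contradiction.
\end{proof}

The operation in the next proof, replacing a pair by an edge, is also used in~\cite{BCK}.

\begin{lemma}\label{lem:chain}
There is no path $v_1u_1v_2u_2v_3u_3$ of vertices of degree $3$ whose colors can be named $1,2,3$ so that the sets $\{1,2\}$ are completely joined along each $v_iu_i$, and the colors $3$ conflict along $u_1v_2$ and $u_2v_3$.
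\end{lemma}
\begin{proof}
Suppose that there is such a path, and write $i_v$ for color $i$ at $v$. Each $\{v_i,u_i\}$ is a pair. Obtain $G'$ by deleting $v_2,u_2$ and adding an edge $u_1v_3$, whose matching is a copy of the matching of $u_2v_3$. A set that contains $u_1,v_3$ has the same potential in $G'$ as its union with $\{v_2,u_2\}$ has in $G$. So $\mad(G')\le3$, and clearly $\mu(G')\le2$.

Every color $c$ of $G'$ is usable. Indeed, take a coloring of $G$ that uses $c$. It does not use both $3_{u_1}$ and $3_{v_3}$. So if its restriction has a conflict on $u_1v_3$, then $u_1,v_3$ have colors in $\{1,2\}$, and $v_1,u_3$ have color $3$. Exchanging $1$ and $2$ at either one of $u_1,v_3$ then gives a coloring of $G'$, and one of these two choices keeps $c$.

Sample a coloring of $G'$ from a strong distribution, and give $u_2$ the color of $u_1$. If this color is $3$, give $v_2$ a uniformly random color of $\{1,2\}$. Otherwise give $v_2$ the color $3$. The result is a coloring of $G$.

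Let $h'$ denote height in $G'$. The only new arrows in $G'$ are $3_{v_1}\to3_{v_3}$ and $3_{u_3}\to3_{u_1}$, and each replaces a walk of two arrows in $G$. So $h'\le h$, and the required bounds hold on $V(G')$.

The vertex $u_2$ has the same distribution as $u_1$. We have $h'(1_{u_1})=h'(2_{u_1})=0$, and $h'(3_{u_1})\le h(3_{u_2})$ because $3_{u_2}\to3_{u_1}$. So the bounds hold at $u_2$.

Finally, $u_1$ has color $3$ whenever $v_1$ does not. So each color of $v_2$ is used with probability at least $p^5/2$, and $3_{v_2}$ is avoided with probability at least $p^{1+h'(3_{v_1})}$. The only arrow from $3_{v_1}$ in $G'$ goes to $3_{v_3}$, and $3_{v_2}\to3_{v_3}$ in $G$. Hence $h'(3_{v_1})\le h(3_{v_2})$. Each other color of $v_2$ is avoided with probability at least $\frac12$. So the distribution is strong, a contradiction.
\end{proof}

\subsection{Counting pairs}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
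A \emph{cluster} is a component of the spanning subgraph of $G$ formed by the double edges. A cluster $K$ satisfies $0\le\rho(K)\le4-|K|$. Contract each cluster to a node and delete the loops. The resulting multigraph is connected, and it has $N\ge2$ nodes. Writing $\deg$ for its degrees, we have
\begin{equation}\label{eq:cluster}
2N-2\le\sum_K\deg K=\sum_K\rho(K)-\rho(V(G))\le\sum_K\rho(K).
\end{equation}
Let $n_1$ count the clusters with one vertex, and $n_3$ those with at least three. Then $n_1\le|P|<\gamma n$, and \eqref{eq:cluster} gives $n_3\le n_1+2$.

A cluster is \emph{ordinary} if it has two vertices and degree $2$. By Lemma~\ref{lem:pendent}, any other cluster with two vertices has $\rho(K)=2\le\frac23\deg K$. Let $t$ be the sum of the degrees of the clusters that are not ordinary. By \eqref{eq:cluster}, $t\le3n_1+n_3+\frac23t$, so $t\le12n_1+6$.

The clusters that are not ordinary contain at most $4t$ vertices. The ordinary clusters within distance $3$ of them contain at most $6t$ vertices. Since $10t+|P|\le121\gamma n+60<n$, there is a deep pair such that every cluster within distance $3$ of its cluster is ordinary.

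This pair carries the first arrow of a walk $a_0\to\dots\to a_4$. Let $a_i\in L(v_i)$, and let $\{v_i,u_i\}$ carry $a_i\to a_{i+1}$. These four pairs are ordinary clusters. For $i=1,2,3$, the two edges leaving $\{v_i,u_i\}$ are $u_{i-1}v_i$ and $u_iv_{i+1}$, so $v_i$ and $u_i$ have degree $3$. These three pairs are distinct, since otherwise $G$ would have only four vertices. They contradict Lemma~\ref{lem:chain}.
\end{proof}

\section{The exceptional graphs}\label{sec:exc}

It remains to decide when a single request fails in a sparse graph. The argument is in the spirit of the proof of Dirac's bound for DP-critical graphs by Bernshteyn and Kostochka~\cite{BK}.

\subsection{A single request}

\begin{lemma}\label{lem:single}
Let $k\ge3$, and let $G$ be a $K_{k+1}$-free graph with $\mad(G)\le k$. Suppose that $G$ has a $k$-cover in which a color $c\in L(r)$ is not usable, while in every proper induced subgraph all colors are usable. Then $k=3$, $G=S_1$, and $r$ is the vertex of degree $2$.
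\end{lemma}
\begin{proof}
Suppose that the conclusion fails. Call a coloring of a subgraph \emph{good} if it uses $c$. By the hypothesis on proper induced subgraphs, $G-r$ is connected, every vertex other than $r$ has degree at least $k$, and $d:=d(r)\ge2$. In this proof, put $x(v)=d(v)-k$ for $v\ne r$, and let $x=\sum_{v\ne r}x(v)$. We have $\rho(V(G))=k-d-x$ and $\rho(V(G)-r)=d-x$, so
\begin{equation}\label{eq:xd}
x\le d\le k-x.
\end{equation}
A vertex $v\ne r$ is \emph{low} if $x(v)=0$, and \emph{high} otherwise. Let $X$ consist of $r$ and the high vertices, and put $s=|X|\le x+1$. A \emph{low component} is a component of $G-X$.

If $T$ is a low component, then a good coloring of $G-T$ does not extend. So $T$ is a GDP-tree by Lemma~\ref{lem:degree}. Summing over its blocks $B$, we get
\[e(T,X)=\rho(T)=k+\sum_B(\rho(B)-k)\ge k,\]
since $\rho(K_n)-k=(n-1)(k-n)$, and $\rho(C_n)=n(k-2)>k$ for $n\ge4$. Two blocks $K_k$ cannot share a low vertex, so equality holds only for $T\in\{K_1,K_k\}$. If $x=0$, then $T=G-r$ and $d\le k$, which forces $G=K_{k+1}$. Hence $x\ge1$. By \eqref{eq:xd}, $s\le\lfloor k/2\rfloor+1\le k-1$, so each low component has at least two vertices.

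Extend the matching of each edge to a perfect matching, and say that the matched colors \emph{correspond}. Colors at two neighbors of $a$ \emph{agree at $a$} if they correspond to the same color of $a$. Two such colors together exclude at most one color of $a$. So Lemma~\ref{lem:degree}(a) gives the following.
\begin{itemize}
\item[($*$)] If $A$ is a connected set of low vertices and $a\in A$, then no good coloring of $G-A$ has two colors that agree at $a$.
\end{itemize}

For an end block $B$ of a low component $T$, let $K_B$ be the set of non-cut vertices of $T$ in $B$. This set is connected. Call $T$ \emph{uniform} if, for each end block $B$, all vertices of $K_B$ have the same neighborhood $J_B$ in $X$.

\begin{claim}
Some low component is uniform.
\end{claim}
\begin{proof}
Suppose not. We find a good coloring of $G$ even when all corresponding colors conflict. In each low component $T$, choose adjacent non-cut vertices $a,b$ with different neighborhoods in $X$. These neighborhoods have equal size. Given a partial coloring of $X$, call $T$ \emph{safe} if two of its colors agree at $a$ or at $b$, or if the sets of colors remaining at $a$ and at $b$ do not correspond exactly. By Lemma~\ref{lem:degree}(a) and (b), a coloring of $X$ extends to every safe component.

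Color $X$ one vertex at a time, starting with $c$ at $r$. Let $y$ be the last vertex adjacent to exactly one of $a,b$. There are at least two such vertices, so $y\ne r$. At most one color of $y$ leaves $T$ unsafe. If $T$ is safe when a later vertex is colored, then again at most one color makes it unsafe. Indeed, that vertex is adjacent to both or neither of $a,b$. If no colors agree, the two remaining sets have equal size, so some remaining color of $a$ has no remaining partner at $b$, and this color would have to be excluded.

Let $q$ be the number of low components. It now suffices to order $X$ so that each vertex has at most $k-1-q$ earlier neighbors. We have
\[qk+2e(X)\le d+(s-1)k+x\le sk.\]
If $e(X)=0$, then $q\le s\le k-1$, and any order works. Otherwise $q\le s-1\le k/2$. An order then fails only if $q=s-1=k/2$ and its last vertex is adjacent to all the others. In that event $e(X)\le s-1$, so $G[X]$ is a star, and $s\ge3$. We then put a different high vertex last.
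\end{proof}

Fix a uniform low component $T$. An end block $B$ of $T$ is regular of degree $k-|J_B|$. So $|K_B|\ge k-|J_B|$, with equality only if $B\ne T$. Also $J_B\ne\emptyset$.

\begin{claim}\label{cl:r}
If $r\in J_B$, then $B\ne T$, $J_B=X$, $|K_B|=d-1$, and $r$ has a neighbor outside $T$.
\end{claim}
\begin{proof}
Suppose that a connected set $A$ of low vertices contains $N(r)$, and that some $a\in N(r)$ has a neighbor $y\notin A\cup\{r\}$. Color $G-A-r$ so that the color of $y$ agrees with $c$ at $a$, and give $r$ the color $c$. This contradicts ($*$), so there is no such $A$.

Since $G-r$ is connected and contains a high vertex, the choice $A=K_B$ shows that $K_B\ne N(r)$. Hence
\[|K_B|\le d-1\le k-x-1\le k-s\le k-|J_B|\le|K_B|.\]
Equality holds throughout, which gives the first three statements. The choice $A=T$ gives the last.
\end{proof}

Call an end block $B$ of $T$ \emph{free} if $r\notin J_B$. By Claim~\ref{cl:r}, at most one end block of $T$ is not free, and at least one is free. For a free end block $B$, let $N_B$ consist of $J_B$ and the cut vertex of $B$, if there is one.

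\begin{claim}\label{cl:free}
We have $k\in\{3,4\}$, $x=k-2$, and $d=2$. If a free end block $B$ is complete, then $N_B$ contains two nonadjacent vertices $y,y'$ with $x(y)+x(y')\ge|K_B|-1$. If $B$ has a cut vertex, it can be taken as one of them.
\end{claim}
\begin{proof}
Let $B$ be free. If $B$ is a cycle, then $x\ge|J_B|=k-2$.

Now let $B$ be complete, and write $K=K_B$ and $N=N_B$. Then $|K|+|N|=k+1$, and $K$ is a clique completely joined to $N$. So $N$ has nonadjacent vertices $y,y'$. A cut vertex of $B$ has degree $k$ and a neighbor outside $K\cup N$, so we may take it as one of $y,y'$. The other vertices of $N$ are then high.

Fix $a\in K$ and a good coloring of $G-K$. Name each color on $N$ by the corresponding color of $a$. By ($*$), the vertices of $N$ have distinct colors, and so $|K|-1$ names are unused. The vertex $y$ has $k+x(y)-|K|$ neighbors in $G-K$, so at least $|K|-x(y)$ colors are possible at $y$, including its present color. By ($*$), the other possible colors have unused names. The same holds for $y'$. Since $y$ and $y'$ can be recolored independently, ($*$) also shows that no name is possible at both. Thus
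\[(|K|-1-x(y))+(|K|-1-x(y'))\le|K|-1.\]
So $x(y)+x(y')\ge|K|-1$, and $x\ge(|K|-1)+(|N|-2)=k-2$.

In either case $x\ge k-2$. The first statement now follows from \eqref{eq:xd} and $d\ge2$.
\end{proof}

For $B,y,y'$ as in Claim~\ref{cl:free}, let $G^*$ be the multigraph obtained from $G-K_B$ by identifying $y$ and $y'$ into a vertex $y^*$. In the cover, identify the colors of $y$ and $y'$ that agree at a fixed vertex of $K_B$. By ($*$), $G^*$ has no good coloring.

\begin{claim}\label{cl:two}
If a free end block $B$ is complete, then $|N_B|\ge3$.
\end{claim}
\begin{proof}
Otherwise $N_B=\{y,y'\}$ and $|K_B|=k-1$. Then $x(y)+x(y')=k-2$, so every vertex of $G^*$ other than $r$ has degree $k$. The multigraph $T^*=G^*-r$ is connected. By Lemma~\ref{lem:degree} it is a GDP-tree, and $\sum_v(k-d_{T^*}(v))=d=2$. So $T^*$ is not a single vertex, and it has exactly two non-cut vertices, each of degree $k-1$. It is therefore a path whose end edges have multiplicity $k-1$.

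All parallel edges of $G^*$ meet $y^*$ and have multiplicity $2$. Hence $k=3$, and $T^*$ is a single double edge $y^*z$ with both ends adjacent to $r$. Undoing the identification gives $G=S_1$, with $r$ its vertex of degree $2$. This is contrary to our assumption.
\end{proof}

A free end block has $1\le|J_B|\le x=k-2\le2$, and by Claim~\ref{cl:two} it is not complete if $|J_B|=1$. So every free end block is a cycle with $|J_B|=k-2$. It follows that there are exactly $k-2$ high vertices, each of degree $k+1$. Together with Claim~\ref{cl:r}, this shows that every high vertex is adjacent to all of $K_B$ for every end block $B$ of $T$. Fix a free end block $B$.

\emph{Case 1: $B$ has length at least $4$.} Either $|K_B|\ge4$, or $|K_B|=3$ and $T$ has another end block. So each high vertex has at least four neighbors in $T$. Suppose that $k=4$ and the two high vertices are nonadjacent. In a good coloring of $G-T$, at least three colors are possible at each of them. So they can be recolored to agree at a vertex of $K_B$, contrary to ($*$).

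Therefore each high vertex has exactly four neighbors in $T$, and any further neighbor is high. Since $G-r$ is connected, $T$ is the only low component, and $N(r)\subseteq T$. By Claim~\ref{cl:r}, all end blocks of $T$ are free, so each has at least two non-cut vertices. As $|K_B|\ge3$, there is no room for a second end block. Thus $T=B$ and $r$ has no neighbor, a contradiction.

\emph{Case 2: $B$ is a triangle.} By Claim~\ref{cl:two}, $k=4$ and $B$ has a cut vertex $z$. Form $G^*$ by identifying $z$ with a high vertex $y$ that is not adjacent to it, and let $w$ be the other high vertex. In $G^*$, the vertex $w$ has degree $3$, the vertex $y^*$ has degree $5$, and all other vertices except $r$ have degree $4$. Let $B'$ be another end block of $T$, and let $T'$ be the component of $T-V(B)$ that contains $K_{B'}$. In $G$, each of $y,z,w$ has a neighbor in $T'$.

We delete the vertices of $G^*-r$ one at a time, each when its current degree is at most $3$. First delete $w$, and then all of $T'$. Now $y^*$ has lost at least two edges and can be deleted. The remaining vertices follow, since $G^*-r$ is connected. Coloring greedily in the reverse order, starting with $c$ at $r$, gives a good coloring of $G^*$. This contradiction proves the lemma.
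\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $G$ be a $K_{k+1}$-free graph with $\mad(G)\le k+\delta_k$, and fix a $k$-cover. Since $1<k/2$, we are in case (A). If all colors are usable, then Theorem~\ref{thm:strong} gives an $\epsilon_k$-distribution.

Otherwise, let $G'$ be a minimal induced subgraph in which some color $c\in L(r)$ is not usable. Work in $G'$, with $Q=V(G')$ and $F=L(r)-c$. Then $Q$ is itself an $F$-obstruction, and $\sigma(Q)>0$. Lemma~\ref{lem:gallai} and \eqref{eq:id} give
\[|Q|\le6k\bigl(2(k-1)+\delta_k|Q|\bigr)\le12k(k-1)+|Q|/k,\]
so $|Q|\le12k^2$. Every $U\subseteq Q$ therefore has $\rho(U)\ge-12k^2\delta_k>-1$. Potentials are integers, so $\mad(G')\le k$.

By Lemma~\ref{lem:single}, $k=3$, $G'=S_1$, and $r$ is its vertex of degree $2$. This proves the statement on DP-coloring. By Observation~\ref{obs:S}, this outcome cannot occur for a cover that comes from a list assignment, which proves the statement on choosability. \qed

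\end{document}
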